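\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Op}{{\rm Op}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\begin{center}
{\LARGE $SO(10,1)$ invariant matrix formulation\\[2mm]
of supermembrane at finite $N$}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A matrix regularization of the 11-dimensional supermembrane is constructed
whose action has exact $SO(10,1)$ symmetry and 32 supersymmetries for every
$N$, with no auxiliary vector or frame. Reparametrizations and
$\kappa$-symmetry are fixed by super-Poincar\'e invariant conditions built
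from the momentum of the membrane, so that the constraints which fail to
close for matrices become second class. At regular points the model has as
many degrees of freedom as the light-cone matrix model, positive mass
squared, a definite fermion kinetic term and a nilpotent BRST charge. Its
Noether charges obey the super-Poincar\'e algebra exactly under the Dirac
bracket. We prove that every smooth motion of a spherical membrane which
satisfies an explicit generic condition is approximated to $O(1/N)$ by exact
regular solutions of the model, and that its linear fermionic perturbations
are approximated as well. The analysis is classical and concerns massive
configurations.
\end{abstract}

\section{Introduction}

The matrix regularization \cite{hoppe,dWHN} of the 11-dimensional
supermembrane \cite{bst} underlies Matrix theory \cite{bfss}. It is defined
in the light-cone gauge, and its Lorentz generators close only at
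$N=\infty$, even classically \cite{dWMN,nh,ht}. Fujikawa and Okuyama
\cite{fo}, extending their work on the bosonic membrane \cite{fo1}, gave a
formulation with manifest $SO(9,1)$ symmetry. Their superalgebra is computed
in the continuum, their passage to matrices is formal, and their BRST charge
has no simple matrix form. The basic difficulty was described by Smolin
\cite{smolin} (see also \cite{am}). The Hamiltonian constraint and the
area-changing diffeomorphisms can be written with matrices, but their
algebra then does not close.

Several covariant matrix models have been proposed since. In the action of
Bandos \cite{bandos} the matrices carry $SO(9)$ indices and the Lorentz
group acts on a moving frame. The model of Yoneya \cite{yoneya} has eleven
matrices and additional non-matrix vectors, and is designed to reproduce
discrete light-cone quantization. The model of Katagiri \cite{katagiri} uses
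a gauge restriction with a constant vector, and counts nine bosonic and nine
fermionic modes where the supermembrane has eight. To our knowledge none of
these has been shown to converge to the membrane together with its Lorentz
generators. The recent convergence result of \cite{glr} concerns the
semiclassical spectrum in the light-cone gauge.

In this paper we give up the closure of the troublesome constraints. We make
them second class, by a gauge fixing which respects every global symmetry.
Consistency then requires only that a matrix of brackets be invertible, and
this property can survive regularization. We obtain three results.
\begin{itemize}
\item[(A)] For every $N$ there is an $SU(N)$ gauge invariant matrix action
with exact 11-dimensional super-Poincar\'e symmetry. The Lorentz group acts
linearly (Section 3).
\item[(B)] At its regular points the model is a consistent constrained
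system with the same number of degrees of freedom as the light-cone model.
The super-Poincar\'e algebra closes exactly (Section 4).
\item[(C)] Generic smooth motions of a spherical membrane are limits of
exact regular solutions, with error $O(1/N)$ on the whole time interval
considered (Sections 5--7).
\end{itemize}
The use of the total momentum to fix the gauge goes back to Rohrlich's
treatment of the string \cite{rohrlich}. The reduction of Poincar\'e
invariance to a rotationally invariant mass function is due to Bakamjian and
Thomas \cite{bt}, and a single mass-shell constraint for the centre of mass
also appears in \cite{yoneya}. What is new here is the invariant
$\kappa$-gauge, the resulting matrix constraint system, and the proof that
it is nondegenerate and stable for all modes up to the cutoff.

We first recall the supermembrane, in the conventions of \cite{fo}. The
metric is $\eta_{\mu\nu}={\rm diag}(-1,1,\dots,1)$. The $\Ga^\mu$ are real,
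$\theta$ is a 32-component Majorana spinor, and $\bar\theta=\theta^T\Ga^0$.
On superspace, with coordinates $Z^A=(X^\mu,\theta)$, one defines
\begin{gather}
\Sigma_{\mu..\nu}=i\dd\bar\theta\,\Ga_{\mu..\nu}\theta,\qquad
\Pi^\mu=\dd X^\mu+\Sigma^\mu=\dd X^\mu-i\bar\theta\Ga^\mu\dd\theta,
\nonumber\\
a_3=\Sigma_{\mu\nu}\bigl[\Pi^\mu\Pi^\nu
-\Sigma^\mu(\Pi^\nu-\tfrac13\Sigma^\nu)\bigr].
\end{gather}
The Wess--Zumino action is $\int\dd\tau\,L_{WZ}=-\frac12\int a_3$. Under
\begin{equation}
\delta\theta=\epsilon,\qquad \delta X^\mu=i\bar\epsilon\Ga^\mu\theta
\label{susy}
\end{equation}
one has $\delta\Pi^\mu=0$ and $\delta a_3=-\dd\beta_2$, where $\beta_2$ is a
polynomial and Lorentz covariant 2-form \cite{bst,fo}.

We parametrize the membrane by the unit sphere $y_cy_c=1$, with
$\{y_a,y_b\}=\varepsilon_{abc}y_c$. The bracket is extended to 1-forms by
$\{\dd f,\dd g\}=\{f,g\}$ and linearity over functions. The average over the
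sphere is $\av f$, and we drop the overall factor $4\pi$ in the action. The
phase space bracket is written $\{\,,\}_P$. The first order Lagrangian
\cite{tanii} is
\begin{equation}
L=\av{p_\mu\Pi^\mu_0}+L_{WZ}-\tfrac12\av{e\cH}-\cD[n],
\label{lag}
\end{equation}
where all time derivatives are $D_0=\del_\tau+\{A,\cdot\}$, and
\begin{gather}
F^{\mu\nu}=\{\Pi^\mu,\Pi^\nu\},\qquad \nabla^\mu f=\{\Pi^\mu,\dd f\},
\nonumber\\
\cH=p^\mu p_\mu+\tfrac12F^{\mu\nu}F_{\mu\nu},\qquad
\cD[n]=-\av{\nabla_\mu n\,(F^{\mu\nu}\circ p_\nu)}.
\label{HD}
\end{gather}
Here $f\circ g=\frac12(fg+gf)$, which for functions is the ordinary product.
The multipliers $A$ and $n$ have zero average. They parametrize the shift
vector as a Hamiltonian vector field plus $\pm h\,h^{kl}\del_ln$, where
$h_{kl}$ is the induced spatial metric and $h$ its determinant in
area-preserving coordinates (compare \cite{smolin}). On a sphere every
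vector field has a unique decomposition of this kind.

\section{$SO(10,1)$ invariant gauge fixing}

Write $\theta=\theta_0+\psi$, where $\theta_0$ is an independent spinor
which is constant on the sphere. Define
\begin{equation}
k_\mu=\av{p_\mu},\quad M^2=-k^2,\quad \pi_\mu=p_\mu-k_\mu,\quad
\cP=-M^{-1}k_\mu\Ga^\mu\Ga^\nu\,\pi_\nu\circ{}.
\end{equation}
We assume that $k$ is future timelike. Let $\xi^\mu$ be
$X^\mu-i\bar\theta_0\Ga^\mu\psi$ with its average removed, and let $W$ be
the positive spectral subspace of the operator $\cP$ on spinor fields. Our
gauge conditions are
\begin{gather}
k\cdot\xi=0,\qquad k\cdot\pi=0,\label{gb}\\
\psi\in W,\qquad
\av{(\Ga^\mu p_\mu-\tfrac12\Ga^{\mu\nu}F_{\mu\nu})\psi}=0.\label{gf}
\end{gather}
They are Poincar\'e invariant. We let supersymmetry act by
$\delta\theta_0=\epsilon$, $\delta\psi=\delta p=0$. Then
$\delta(X^\mu-i\bar\theta_0\Ga^\mu\psi)=i\bar\epsilon\Ga^\mu\theta_0$ is
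constant, so $\delta\xi=0$. The conditions therefore preserve all 32
supersymmetries, with no compensating transformation.

We now show that the gauge is admissible when $\pi$ vanishes nowhere. It is
enough to work at $\theta=0$, since the remaining terms are nilpotent. Take
the frame $k^\mu=(M,0)$ and let $i,j=1,\dots,10$. The first condition in
(\ref{gb}) slices the world-volume by $X^0$. The second makes the energy
density uniform, which is possible by Moser's theorem \cite{moser}. Only
area preserving diffeomorphisms and reparametrizations of $\tau$ remain.

The fermion kinetic term of (\ref{lag}) is $-i\av{\theta^TK\dot\theta}$,
with
\begin{equation}
K=M+\cP-\Lambda,\qquad \cP=\Ga^0\Ga^ip_i\circ{},\qquad
\Lambda=\tfrac12\Ga^0\Ga^{ij}F_{ij}\circ{}.
\label{K}
\end{equation}
These operators are symmetric. The constraints give $F_{ij}p_j=0$ and
$p_i^2+\frac12F_{ij}^2=M^2$, and $F_{ij}$ is a simple bivector. Hence $\cP$
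and $\Lambda$ anticommute, and $(\cP-\Lambda)^2=M^2$. Both are traceless, so
$K\ge0$ has rank 16 at each point. Its kernel consists of the
$\kappa$-variations of $\theta$. On $W$ the quadratic form $K$ equals
$M+|p|$, so $W$ is a complement of $\ker K$.

The last condition in (\ref{gf}) reads $\av{K\psi}=0$, and $\av K=M$. Given
any $\theta$, put $\theta_0=\av{K\theta}/M$ and split $\theta-\theta_0$
along $W\oplus\ker K$. This is the unique way to write $\theta$ as a
$\kappa$-variation plus an element of
\begin{equation}
\cW=\{\theta_0+\psi:\ \psi\in W,\ \av{K\psi}=0\}.
\end{equation}
Thus (\ref{gf}) fixes $\kappa$-symmetry completely. We keep the multipliers
$e,n,A$, so no constraint is lost.

For later use we write out the bosonic system in the rest frame. Put
$e=1+\lambda$ with $\av\lambda=0$, and let $z=(X_i,p_i)$ have zero average.
Then $\nabla_j=\{X_j,\cdot\}$. Define
\begin{gather}
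E=p_i^2+\tfrac12F_{ij}^2,\quad C_j=F_{ji}\circ p_i,\quad
\cD=\nabla_jC_j,\quad G=\{p_i,X_i\},\quad \Delta=-\nabla_j\nabla_j,
\nonumber\\
H=\tfrac12\av E,\qquad
\phi[u]=\tfrac12\av{fE}+\av{g\cD}\quad\hbox{for }u=(f,g).
\end{gather}
By $\phi=0$ we mean $\phi[u]=0$ for all $u$ of zero average. The Hamiltonian
vector fields of $H$ and $\av{AG}$ are $V_H=(p_i,\nabla_jF_{ji})$ and
$V_G(A)=(\nabla_iA,\{p_i,A\})$. The field $V(u)$ of $\phi[u]$ is
\begin{align}
\delta X_i&=f\circ p_i-\nabla_jg\circ F_{ji},\nonumber\\
\delta p_i&=\nabla_j\bigl(f\circ F_{ji}-\nabla_jg\circ p_i
+\nabla_ig\circ p_j\bigr)+\{g,C_i\}.
\label{V}
\end{align}
The average of $\delta X_i$ enters none of these functions and is discarded.
The equations of motion are
\begin{equation}
\dot z=V_H+V(\lambda,n)+V_G(A),\qquad \phi=0,\qquad G=0,\qquad M^2=\av E.
\label{eom}
\end{equation}
We define the constraint matrix $\Omega$ by
$\av{u'\cdot\Omega u}=\{\phi[u'],\phi[u]\}_P$. The formulas of this
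paragraph use only the Leibniz rule and the cyclicity of $\av{\cdot}$, so
they will also hold for matrices.

Two further facts are special to the continuum. There $G=\cD=0$ is
equivalent to $\alpha=0$, where $\alpha=p_i\dd X_i$ and
$C_j=\{\dd X_j,\alpha\}$. First, the flow of $V_H$ gives
\begin{equation}
\dot\alpha=\tfrac12\dd E,\qquad \tfrac12\dot E=\cD .
\label{prop}
\end{equation}
For the first equation, note that
$\nabla_jF_{ji}=\del_k(h\,h^{kl}\del_lX_i)$, whose contraction with
$\dd X_i$ is $\frac12\dd h$. Second, on the constraint surface
\begin{equation}
\Omega_\infty=M^2\begin{pmatrix}0&\Delta\\-\Delta&0\end{pmatrix}.
\label{Oinf}
\end{equation}
Indeed, the bracket of two energy constraints is
$\av{C_j(f'\nabla_jf-f\nabla_jf')}=0$. The function $\av{g\cD}$ generates
the diffeomorphism along $-(\nabla_jg)\nabla_j$, whose divergence is
$\Delta g$. This preserves $\alpha=0$, and it changes the weight two density
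$E$ by $2M^2\Delta g$. Equations (\ref{prop}) and (\ref{Oinf}) show that
$\lambda=n=0$ in the continuum.

\section{Gauge fixed matrix action}

We now take $X^\mu,p_\mu,\psi,e,n,A$ to be hermitian $N\times N$ matrices,
and $\theta_0$ to be a multiple of the identity. We set
\begin{equation}
\av f=\frac1N{\rm Tr}f,\qquad \{f,g\}=\frac1{i\hbar}[f,g],\qquad
\hbar=\frac2{N+1}.
\end{equation}
The number $\hbar$ is the regularization parameter and is unrelated to
Planck's constant. Commutators and symmetrizations are graded.

An ordering must be chosen. In the continuum, $\Pi_0^\mu$, $\nabla^\mu n$,
$F^{\mu\nu}$ and the Wess--Zumino density are polynomials in the letters
\begin{equation}
Z^A,\qquad D_0Z^A,\qquad \{Z^A,n\},\qquad \{Z^A,Z^B\}.
\label{letters}
\end{equation}
In particular, a 2-form on superspace is evaluated by
$\dd Z^A\dd Z^B\to\{Z^A,Z^B\}$, and a 3-form by
$\dd Z^A\dd Z^B\dd Z^C\to D_0Z^A\{Z^B,Z^C\}+\hbox{cyclic}$. We define these
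four objects by total symmetrization in the letters, denoted $\Sym$, each
bracket being one letter. This is the prescription used for D-brane
couplings \cite{myers}.

{\em The matrix model is (\ref{lag}) and (\ref{HD}) with this ordering, for
matrices subject to (\ref{gb}) and (\ref{gf}).} The Lagrangian is
polynomial. The space $W$ is now a spectral subspace of an operator on
matrix-valued spinors. It depends smoothly on $p$ wherever $\cP$ is
invertible, its projector being a contour integral of the resolvent.

Poincar\'e and $SU(N)$ invariance are manifest. The transformation
(\ref{susy}) sends each letter to a constant or to a linear combination of
letters, for matrices as well as for functions. It therefore commutes with
$\Sym$. Since the forms $\Pi^\mu$ and $\Pi^\mu\Pi^\nu$ are invariant, so are
the matrices $\Pi_0^\mu$, $\nabla^\mu n$ and $F^{\mu\nu}$. The invariance of
$\cH$, $\cD[n]$ and the gauge conditions follows.

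For the Wess--Zumino term we need a matrix form of Stokes' theorem. For
every polynomial 2-form $\beta$,
\begin{equation}
\av{\Sym\,\dd\beta}=\frac{\dd}{\dd\tau}\av{\Sym\,\beta}.
\label{stokes}
\end{equation}
This is the identity behind the gauge invariance of the Myers coupling
\cite{cio}, and we include its proof. Odd coordinates can be made even by
multiplying them by auxiliary anticommuting constants, so signs may be
ignored. Let $\beta=f\,\dd Z^A\dd Z^B$ and $\hat f=\Sym f$. Under the trace
one letter can be taken outside $\Sym$. Also
$\Sym(\del_Cf\,\delta Z^C)=\delta\hat f$ for every derivation $\delta$.
Hence
\begin{align}
\av{\Sym\,\dd\beta}
&=\av{D_0\hat f\,\{Z^A,Z^B\}+D_0Z^A\{Z^B,\hat f\}+D_0Z^B\{\hat f,Z^A\}}
\nonumber\\
&=\av{D_0\hat f\,\{Z^A,Z^B\}+\hat f\{D_0Z^A,Z^B\}+\hat f\{Z^A,D_0Z^B\}},
\end{align}
because $\av{a\{b,c\}}$ is totally antisymmetric. This proves
(\ref{stokes}).

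Applying it to $\delta a_3=-\dd\beta_2$ gives
\begin{equation}
\delta L=\frac12\frac{\dd}{\dd\tau}\av{\Sym\,\beta_2}.
\end{equation}
This proves (A): {\em for every $N$, the gauge fixed matrix action is
invariant under the full 11-dimensional super-Poincar\'e group.}

\section{Superalgebra via Dirac bracket}

Invariance alone does not make the model consistent, since the constraints
might generate further constraints. We call a bosonic solution $z$ of
$\phi=G=0$ a {\em regular point} if
\begin{itemize}
\item[(R1)] $\Delta$ is invertible on traceless matrices;
\item[(R2)] $\Omega$ is invertible on pairs of traceless matrices;
\item[(R3)] $\cP$ is invertible, $K$ is positive definite on $W$, and
$\psi\mapsto\av{K\psi}$ maps $W$ onto ${\bf R}^{32}$.
\end{itemize}
These conditions are open and $SO(10)$ invariant. They are verified at large
$N$ in Section 6.

Let ${\cal C}$ be the set of $(X,p,\theta_0,\psi)$ defined by the gauge
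conditions, by $\cD[n]=0$ and by the traceless part of $\cH=0$. Near a
regular point these equations are independent by (R2) and (R3), so
${\cal C}$ is a supermanifold. On it the action is
\begin{equation}
S=\int\Theta-\int\dd\tau\,\bigl(\av{A{\cal G}}+\tfrac12\av e\av\cH\bigr).
\end{equation}
Here $\Theta$ collects the terms of (\ref{lag}) with a time derivative, and
${\cal G}=G+O(\theta^2)$ is the $SU(N)$ moment map of $\Theta$. We claim
that $\dd\Theta$ is nondegenerate on ${\cal C}$. It suffices to check this
at $\theta_0=\psi=0$, where $\dd\Theta$ splits into an even and an odd
block.

In the even block write $X=x_0+\xi$, so that
$\Theta=k\cdot\dd x_0+\av{\pi\cdot\dd\xi}$. Let $B(k)$ be the standard boost
from rest to $k$. The conditions (\ref{gb}) are solved by $\xi=B(0,X_i)$ and
$\pi=B(0,p_i)$. The term with $B^{-1}\dd B$ has the form $b\cdot\dd k$,
where $b=0$ at rest. Thus
\begin{equation}
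\Theta=k\cdot\dd(x_0-b)+\av{p_i\dd X_i}+\dd(k\cdot b),\qquad \cH=k^2+E .
\end{equation}
These are canonical coordinates, and $\cD[n]$ becomes $\av{n\cD}$. The
restriction to $\phi=0$ is nondegenerate precisely when (R2) holds. The same
computation shows that the solutions with $\theta=0$ are the Poincar\'e
transforms of the matrix solutions of (\ref{eom}).

The odd block is the form
\begin{equation}
\av{\theta^TK\theta}=M\theta_0^T\theta_0+\av{\psi^TK\psi}
\quad\hbox{on }\cW,
\label{norm}
\end{equation}
evaluated on commuting spinors. It is positive definite by (R3). This proves
the claim. The inverse of $\dd\Theta$ is the Dirac bracket.

The remaining constraints are ${\cal G}$ and the gauge invariant function
$\av\cH$. They are first class, with Lie algebra $su(N)\oplus{\bf R}$, so no
further constraints arise. By (R1) the group $SU(N)/{\bf Z}_N$ acts freely.
The even dimension of the physical phase space is therefore
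\begin{equation}
22+20(N^2-1)-2(N^2-1)-2(N^2-1)-2=20+16(N^2-1).
\label{count}
\end{equation}
Since $\Ga^0$ anticommutes with $\cP$, the space $W$ has dimension $16N^2$.
The odd dimension is then $32+16N^2-32=16N^2$. Both numbers agree with the
light-cone model \cite{dWHN}, including its zero modes.

The super-Poincar\'e group preserves ${\cal C}$, $\dd\Theta$ and the first
class constraints. It is generated by the Noether charges $Q_\alpha$ and
\begin{equation}
P_\mu=k_\mu+O(\theta^2),\qquad
J^{\mu\nu}=\av{X^\mu p^\nu-X^\nu p^\mu}+O(\theta^2).
\label{charges}
\end{equation}
Their Dirac brackets reproduce the algebra of the transformations up to
locally constant terms. The charges are Lorentz covariant, so these terms
are absent from brackets with $J^{\mu\nu}$, and elsewhere they must be
Lorentz invariant. There is no invariant in $\wedge^2{\bf 11}$, in
${\bf 11}\otimes{\bf 32}$, or in
${\rm S}^2{\bf 32}={\bf 11}\oplus{\bf 55}\oplus{\bf 462}$. Hence they all
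vanish. In the normalization of \cite{fo},
\begin{equation}
[\bar\epsilon Q,\bar\eta Q]_D=2\,\bar\epsilon\Ga^\mu\eta\,P_\mu ,
\end{equation}
with neither a two-form nor a five-form charge.

Finally, let $f_{ab}{}^c$ be the structure constants of the ${\cal G}_a$.
The standard charge
\begin{equation}
Q_{BRST}=c^0\av\cH+c^a{\cal G}_a-\tfrac12f_{ab}{}^c\,c^ac^bb_c
\end{equation}
is nilpotent by the Jacobi identity, and commutes with $P$, $J$ and $Q$.

This proves (B): {\em near a regular point the physical phase space has
dimension $(20+16(N^2-1)\,|\,16N^2)$, the mass squared $M^2=\av E$ is
positive, the fermion kinetic form is definite, and the super-Poincar\'e
algebra holds exactly.}

\section{Toeplitz calculus on the sphere}

To study large $N$ we use the Berezin--Toeplitz map $T$ from functions to
matrices. On a compact quantizable K\"ahler manifold it has the following
properties \cite{bms}. It is positive and unital. Its operator norm
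satisfies $\|T(a)\|\le\sup|a|$ and $\|T(a)\|\to\sup|a|$. To all orders in
operator norm,
\begin{equation}
T(a)T(b)\sim\sum_r\hbar^rT(c_r(a,b)),\quad c_0=ab,\quad
c_1(a,b)-c_1(b,a)=i\{a,b\},
\label{star}
\end{equation}
with bidifferential operators $c_r$. The remainders are uniform on bounded
sets of smooth functions. On the sphere $\av{T(a)}=\av a$. It follows that
the matrix Lagrangian, evaluated on $T$ of smooth fields, equals (\ref{lag})
up to $O(1/N)$, including all fermionic terms.

The matrices $Y_c=T(y_c)$ are $\hbar$ times the spin $(N-1)/2$ generators.
The derivations $\del_c=\{Y_c,\cdot\}$ generate rotations, which commute
with $T$. The operator $-\del_c\del_c$ has eigenvalues $l(l+1)$ with $l<N$.
We use the norms
\begin{equation}
\|f\|_s^2=\av{f^\dagger(1-\del_c\del_c)^sf},\qquad
\hbar\|f\|_{s+1}\le C\|f\|_s .
\label{inv}
\end{equation}
From now on $C$ and $c$ denote positive constants independent of $N$.

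Linear operators on matrices are described by functions of two points. Let
$\Op$ be the Toeplitz map of $S^2\times S^2$, with the second orientation
reversed, so that $\Op(a(\sigma)b(\sigma'))f=T(a)fT(b)$. Then
\begin{equation}
i\hbar\,\del_c=\Op(\eta_c),\qquad \eta_c=y_c(\sigma)-y_c(\sigma').
\label{eta}
\end{equation}
Smooth modes live near the diagonal $\sigma=\sigma'$, and modes at the
cutoff live away from it.

A {\em smooth family} is a sequence with an asymptotic expansion
$\sum\hbar^rT(a_r)$, or $\sum\hbar^r\Op(a_r)$, in operator norm. We call
$a_0$ its symbol. If the family depends on $\tau$, we require the same of
its $\tau$-derivatives. Let $\cO^m$ consist of the sums
$\sum_{|I|\le m}B_I\del^I$ in which the $B_I$ are smooth families of
operators. We need three properties.

(i) {\em One has $\cO^m\cO^{m'}\subset\cO^{m+m'}$ and
$[\del_c,\cO^m]\subset\cO^m$. For $B\in\cO^m$ and every integer $s$,
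$\|Bf\|_s\le C\|f\|_{s+m}$.}

Indeed, $[\del_c,\Op(a)]$ is $\Op$ of the rotational derivative of $a$. This
gives the inclusions, shows that $\cO^m$ is closed under adjoints, and gives
the bound on $\cO^0$ for $s\ge0$. Negative $s$ follows by duality, and each
$\del_c$ costs one order.

(ii) {\em If the symbol of $B\in\cO^0$ vanishes on the diagonal, then
$B\in\hbar\cO^1$.}

By Hadamard's lemma the symbol is $a_c\eta_c$ with smooth $a_c$. Then
(\ref{star}) and (\ref{eta}) give
$B-i\hbar\Op(a_c)\del_c\in\hbar\cO^0$. In particular $\{U,\cdot\}\in\cO^1$
for every smooth family of matrices $U$.

(iii) {\em For $B\in\cO^m$ there is a differential operator $B_\infty$ with
$BT(f)=T(B_\infty f)+O(\hbar)$. If $B_\infty=0$, then
$B\in\hbar\cO^{m+1}$.}

Expanding $a$ in products of spherical harmonics gives
$\Op(a)T(f)=T(a|_{\sigma=\sigma'}f)+O(\hbar)$. So
$B_\infty=\sum a_I\del^I$, where $a_I$ is the symbol of $B_I$ on the
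diagonal. By (ii), modulo $\hbar\cO^{m+1}$ we may replace $B_I$ by left
multiplication with $T(a_I)$. Suppose that $B_\infty=0$. A polynomial in
$\zeta\in{\bf R}^3$ which vanishes on the plane $y\cdot\zeta=0$ is divisible
by $y\cdot\zeta$. By induction on the order, $\sum a_I\del^I$ can therefore
be rewritten as $\sum_{|J|<m}b_J\,y_c\del_c\del^J$, using only the
commutation relations of the $\del_c$. These relations are exact for
matrices. Since $Y_cY_c$ is a multiple of the identity,
$Y_c\del_cf=\frac{i\hbar}2\del_c\del_cf$. This proves (iii).

\section{Second class property at large $N$}

Consider a smooth continuum solution $(x_i,p_i)$ of (\ref{eom}) on
$[0,\tau_1]\times S^2$, with $A=0$, such that $x$ is an embedding at each
time. A bar denotes the mean of the values at $\sigma$ and $\sigma'$. Put
\begin{equation}
d=x(\sigma)-x(\sigma'),\qquad b_i=d_j\bar F_{ji},
\end{equation}
and let $\bar p_\perp$ be the part of $\bar p$ orthogonal to $d$. We call
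the motion {\em generic} if at each time
\begin{equation}
\bar p\ne0\ \hbox{ for all }\sigma,\sigma',\qquad
b\ne\pm|d|\,\bar p_\perp\ \hbox{ for all }\sigma\ne\sigma'.
\label{gen}
\end{equation}

These conditions are open, because
$|b\pm|d|\bar p_\perp|/|d|\to M$ on the diagonal. They also hold for a dense
set of initial data. Such data are an embedded sphere with a normal velocity
field of speed less than one and zero total momentum. Change the velocity at
$\sigma$ orthogonally to the tangent plane, to $d$ and to itself, and
restore the total momentum elsewhere. To first order this fixes $b/M$ and
moves $\bar p/M$ in at least six directions orthogonal to $d$. The pair
$(\sigma,\sigma')$ ranges over four dimensions, so density follows from
Sard's theorem. An explicit example in ${\bf R}^3\oplus{\bf R}^5$ is
\begin{equation}
x=(r\,y_a,\,0),\qquad p=\bigl(0,\ s(y_ay_b-\tfrac13\delta_{ab})\bigr),
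\qquad rs\ne0 .
\end{equation}
Here $b\in{\bf R}^3$, while $\bar p_\perp=\bar p\in{\bf R}^5$ is nonzero
because $yy^T+y'y'^T$ has rank at most two.

Let $z$ be any traceless smooth family whose symbol is a generic motion. We
show that it satisfies (R1)--(R3) for large $N$, with bounds uniform in $N$
and $\tau$.

We begin with $\Delta$. Since $x$ is an embedding, $\eta_c=a_{cj}d_j$ with
smooth $a_{cj}$. Hence $R_c=\del_c-\Op(a_{cj})\nabla_j$ lies in $\cO^0$. It
annihilates the identity, so $R_c\in\hbar\cO^1$ by (iii). Thus
$\|\del f\|_0\le C\|\nabla f\|_0+C\hbar\|f\|_1$. For traceless $f$ we have
$\|f\|_1^2\le\frac32\|\del f\|_0^2$, and we obtain
\begin{equation}
\|f\|_1\le C\|\nabla f\|_0,\qquad
\|f\|_{s+1}\le C\|\Delta f\|_{s-1}\quad(s=0,\pm1).
\label{lap}
\end{equation}
The case $s=0$ follows from the first inequality. The case $s=1$ follows by
applying $s=0$ to $\del_cf$ and using (i). The case $s=-1$ is its dual.

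Next we treat $\Omega$. For traceless $u=(f,g)$ and $r=(r_1,r_2)=\Omega u$,
put $|u|=\|f\|_0+\|g\|_1$ and $|r|_*=\|r_1\|_{-1}+\|r_2\|_{-2}$. We shall
prove
\begin{equation}
|u|\le C\,|\Omega u|_* .
\label{main}
\end{equation}
We have
$\av{u'\cdot\Omega u}=\av{\delta X'_i\delta p_i-\delta p'_i\delta X_i}$. By
(\ref{V}) the entries $\Omega_{11},\Omega_{12},\Omega_{21},\Omega_{22}$
therefore have orders $1,2,2,3$, and their continuum limit is (\ref{Oinf}).
We may ignore the projection of $r$ on traceless matrices. It changes $r$
only by $O(\hbar)|u|$, because $\Omega_\infty$ annihilates constants. Apply
(iii) to the difference between $\Omega$ and the matrix version of
(\ref{Oinf}), and use (\ref{lap}). This gives
\begin{equation}
|u|\le C|r|_*+C\hbar\,(\|f\|_1+\|g\|_2).
\label{near}
\end{equation}

The last term is not small for modes at the cutoff. For them we need the
symbol away from the diagonal. Put $\tilde u=(f,\tilde g)$ with
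$\tilde g=g/\hbar$. The symbols of $i\hbar\nabla_j$, $p_i\circ{}$ and
$F_{ji}\circ{}$ are $d_j$, $\bar p_i$ and $\bar F_{ji}$. So (\ref{V}) has
the symbols
\begin{equation}
\delta X\to\bar p\,f+ib\,\tilde g,\qquad
\hbar\,\delta p\to-ib\,f+|d|^2\bar p_\perp\,\tilde g .
\end{equation}
Hence $(\hbar r_1,\hbar^2r_2)=\hat\Omega\tilde u$, where
$\hat\Omega\in\cO^0$ has the symbol
\begin{equation}
S=\begin{pmatrix}-2i\,\bar p\cdot b&q\\-q&-2i|d|^2\,\bar p\cdot b
\end{pmatrix},\qquad q=|b|^2+|d|^2|\bar p_\perp|^2 .
\end{equation}
Since $b\cdot d=0$,
\begin{equation}
\det S=\bigl|b+|d|\bar p_\perp\bigr|^2\,\bigl|b-|d|\bar p_\perp\bigr|^2 ,
\end{equation}
and by (\ref{gen}) this is nonzero off the diagonal.

Let $\chi$ be smooth and vanish near the diagonal. By (\ref{star}),
\begin{equation}
\Op(\chi S^{-1})\,\hat\Omega=\Op(\chi)+\hbar\,\Op(\chi_1)+O(\hbar^2),
\end{equation}
where $\chi_1$ also vanishes near the diagonal. By (ii),
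$\|\Op(\chi_1)\tilde u\|_0\le C_\chi|u|$. With (\ref{inv}) we get
\begin{equation}
\|\Op(\chi)\tilde u\|_0\le C_\chi\,(|r|_*+\hbar|u|).
\label{far}
\end{equation}
For $\varepsilon>0$ choose such functions $\chi_c$ with
$\sup|\eta_c-\chi_c|\le\varepsilon$. By (\ref{eta}),
\begin{align}
\hbar\|\del_cf\|_0&\le\varepsilon\|f\|_0+\|\Op(\chi_c)f\|_0,\nonumber\\
\hbar\|\del_c\del_ag\|_0&\le\varepsilon\|\del_ag\|_0
+\|\Op(\chi_c)\Op(\eta_a)\tilde g\|_0 .
\end{align}
Expand the last product as before and apply (\ref{far}). The last term of
(\ref{near}) is then at most
$C\varepsilon|u|+C_\varepsilon(|r|_*+\hbar|u|)$. Taking first $\varepsilon$
and then $\hbar$ small proves (\ref{main}).

Finally we treat the fermions. By (\ref{gen}),
$\cP^2=\Op(|\bar p|^2)+O(\hbar)\ge c^2$, so $\cP\ge c$ on $W$. At each point
the matrix $\frac12\Ga^0\Ga^{ij}F_{ij}$ has norm $(M^2-|p|^2)^{1/2}<M$.
Hence $\|\Lambda\|<M$ for large $N$, and
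\begin{equation}
K\ge c\quad\hbox{on }W .
\label{Kpos}
\end{equation}
On a contour around the positive spectrum, the symbol of $\cP-\zeta$ is
invertible. Inverting order by order with (\ref{star}) shows that the
resolvent is a smooth family. So is the projector $\Pi_+$ on $W$, and its
continuum limit is the pointwise projector $\pi_+$. For a constant spinor
$\epsilon\ne0$ we thus have
$\Pi_+K\epsilon=T(\pi_+K\epsilon)+O(\hbar)$. If the function
$\pi_+K\epsilon$ vanished, $K\epsilon$ would be orthogonal both to $W$ and
to $\ker K$. It would then be zero, contrary to $\av K=M$. So
$\epsilon\mapsto\Pi_+K\epsilon$ is injective, and its transpose
$\psi\mapsto\av{K\psi}$ is onto.

We have now verified (R1)--(R3). All our norms are equivalent up to powers
of $N$. The same properties therefore hold within a distance $\hbar^m$ of
$z$, for a fixed large $m$.

\section{Continuum limit}

We now construct exact solutions near a generic motion. We follow Strang's
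method for difference schemes \cite{strang}, which combines an approximate
solution of high order with linear stability. A prime denotes the derivative
with respect to $z$.

\subsection{Approximate solutions}

We claim that for every $R$ there are smooth families $z,\lambda,n$, with
symbols $(x,p),0,0$, which satisfy (\ref{eom}) with $A=0$ up to
$O(\hbar^R)$. For $R=1$ take $z=T(x,p)$. Suppose the claim holds for $R$,
and add $\hbar^RT(w)$ to $z$ and $\hbar^RT(v)$ to $(\lambda,n)$. By
(\ref{star}) the next order requires
\begin{equation}
\dot w=V_H'w+V(v)+s,\qquad G'w=s_G,\qquad \phi'w=s_\phi .
\label{formal}
\end{equation}
These are continuum equations with known smooth sources of zero average.

At $\tau=0$ put $w=(0,\nabla_i\gamma)+V(u)$. Then $G'w=\Delta\gamma$ and
$\phi'w=\Omega_\infty u+\phi'(0,\nabla\gamma)$. So the last two equations
can be solved initially.

The first equation has a smooth solution on $[0,\tau_1]$ for any smooth $v$.
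It is the linearized, dimensionally reduced Yang--Mills equation in temporal
gauge. Its source becomes a conserved current when the time component is
defined by Gauss' law. In the Lorenz gauge it is a linear system with
principal part $\del_\tau^2+\Delta$, which is a wave operator because $x$ is
an immersion. We solve it there and transform back.

It remains to propagate the constraints. For matrices, $V_H$ conserves $G$
exactly. The field $V(\lambda,n)$ changes $G$ by multiples of
$\{\lambda,E\}$ and $\{n,\cD\}$, which are $O(\hbar^{R+1})$. Hence
$G'w=s_G$ holds at all times. Next, $\delta\alpha$ is determined by
$\delta G$ and $\delta\cD$. The linearization of (\ref{prop}) therefore
gives a closed equation
\begin{equation}
\frac{\dd}{\dd\tau}(\phi'w)={\cal L}(\phi'w,G'w)+\Omega_\infty v+\phi's ,
\end{equation}
with a linear operator ${\cal L}$. Since $\Omega_\infty$ is invertible, we
can choose $v$ so that $(s_\phi,s_G)$ satisfies this equation too. The
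difference $\phi'w-s_\phi$ then solves the linearization of (\ref{prop})
with $\delta G=0$. In that case $\delta\alpha=\dd\zeta$ and
$\ddot\zeta=-\Delta\zeta$. The initial data vanish, so $\zeta=0$. This
completes the induction.

\subsection{Stability}

Fix an approximate solution with $R$ large. Below, $m$ denotes an integer
independent of $R$, which may grow from line to line. All operators are
evaluated on $z$. We seek an exact solution $z+w$, with $w=(\delta X,\delta
p)$ and multipliers $(\lambda,n)+v$ and $A$, in the gauge
$\nabla_i\delta X_i=0$. Put
\begin{equation}
\|w\|=\|\delta X\|_1+\|\delta p\|_0,\qquad
\|w\|_*=\|\delta X\|_0+\|\delta p\|_{-1}.
\end{equation}
The symplectic product of $w$ and $w'$ is at most $\|w\|\,\|w'\|_*$.

At $\tau=0$ take $w=(0,\nabla_i\gamma)+V(u)+V_G(\gamma')$ and impose
$G=\phi=\nabla_i\delta X_i=0$. Up to $O(\hbar^{R-m})$ the linearized system
is triangular, with diagonal entries $\Delta,\Omega,-\Delta$. By (\ref{lap})
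and (\ref{main}) its inverse is bounded by a power of $N$. So are the
coefficients of the nonlinear terms. The contraction principle gives exact
initial data with $\|w\|=O(\hbar^{R-m})$.

The exact solution with these data exists and is regular as long as
\begin{equation}
\|w\|\le\hbar^{R/2}.
\label{boot}
\end{equation}
Indeed, in this region the preservation of $\phi=0$ and of the gauge
determines $v$ and $A$, and both are $O(\hbar^{R/2-m})$. All quadratic terms
and residuals are then $O(\hbar^{R-m})$. Writing $\simeq$ for equality up to
such terms, we have
\begin{equation}
\dot w\simeq V_H'w+V(v)+V_G(A)+Bw,\qquad B=V(\lambda,n)' .
\label{lin}
\end{equation}
Moreover $\phi'w$, $G'w$ and their time derivatives are $\simeq0$.

Counting orders in (\ref{V}) with (i) gives
\begin{gather}
\|V_H'w\|_*\le C\|w\|,\qquad \|Bw\|\le C\|w\|,\qquad
\|V_G(A)\|_*\le C\|A\|_1,\nonumber\\
\|V(u)\|_*\le C|u|,\qquad \|V(u)\|\le C(\|f\|_1+\|g\|_2).
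\label{orders}
\end{gather}
The operator $B$ loses one derivative, but it carries a factor $\hbar$ from
$(\lambda,n)$, and (\ref{inv}) applies. The bounds on $V$ and $V_G$ also
hold when their coefficients are differentiated in $\tau$.

We first bound the multipliers. Differentiate $\phi[u]'w\simeq0$ at fixed
$u$ and insert (\ref{lin}). The term with $V_G(A)$ is a constraint evaluated
on $z$, and is negligible. We obtain
\begin{equation}
\av{u\cdot\Omega v}\simeq-\phi[u]'(V_H'w+Bw)-(\del_\tau\phi[u]')\,w .
\end{equation}
By (\ref{orders}) the right side is at most $C(\|f\|_1+\|g\|_2)\|w\|$. This
bounds $|\Omega v|_*$, and hence $|v|$ by (\ref{main}). Differentiating the
gauge condition gives
\begin{equation}
\Delta A\simeq\{\dot X_i,\delta X_i\}
+\nabla_i\bigl(V_H'w+V(v)+Bw\bigr)_{X_i},
\end{equation}
where the subscript selects the $X_i$ component. With (\ref{lap}) we
conclude that
\begin{equation}
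|v|+\|A\|_1\le C\|w\|+O(\hbar^{R-m}).
\label{mult}
\end{equation}

Now consider the Hessian
\begin{equation}
H''(w,w)=\|\delta p\|_0^2+\|\nabla_i\delta X_j\|_0^2
-\|\nabla_i\delta X_i\|_0^2+2\av{F_{ij}\{\delta X_i,\delta X_j\}} .
\end{equation}
The third term vanishes in our gauge. The last equals
$2\av{\delta X_j\{F_{ij},\delta X_i\}}$, and is at most
$C\|\delta X\|_0\|\delta X\|_1$. By (\ref{lap}), for a large constant $C_0$
the energy $\cE=H''(w,w)+C_0\|\delta X\|_0^2$ is equivalent to $\|w\|^2$,
uniformly in $N$.

We differentiate $\cE$ along (\ref{lin}). The term $H''(w,V_H'w)$ vanishes
by antisymmetry of the symplectic form. The contributions of $\del_\tau
H''$, of $Bw$ and of $\|\delta X\|_0^2$ are $O(\|w\|^2)$. There remains
$U=V(v)+V_G(A)$, the Hamiltonian vector field of $\Phi=\phi[v]+\av{AG}$.
Using $\Phi'U=0$ and the differentiated constraints, we find
\begin{equation}
H''(w,U)=-\Phi'V_H'w\simeq-\Phi'(\dot w-U-Bw)
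\simeq(\del_\tau\Phi')\,w+\Phi'Bw ,
\end{equation}
where $\del_\tau$ acts at fixed $v$ and $A$. By (\ref{orders}) and
(\ref{mult}) this is again $O(\|w\|^2)$. Every neglected term is multiplied
by $w$, $v$ or $A$. Hence
\begin{equation}
\dot\cE\le C\bigl(\cE+\hbar^{2(R-m)}\bigr).
\end{equation}
Gronwall's inequality gives $\|w\|\le C\hbar^{R-m}$. For $R>2m$ and large
$N$ this improves (\ref{boot}), so the solution exists on all of
$[0,\tau_1]$. A gauge transformation $1+O(\hbar^{R-m})$ removes $A$.

This proves (C): {\em for every generic motion $(x,p)$ on $[0,\tau_1]$ and
all large $N$, the matrix model has an exact solution with $\theta=0$,
regular at all times, such that in operator norm}
\begin{equation}
\sup_{0\le\tau\le\tau_1}
\bigl(\|X_i^{(N)}-T(x_i)\|+\|p_i^{(N)}-T(p_i)\|\bigr)\le\frac CN .
\end{equation}
In particular its mass and all its Poincar\'e charges (\ref{charges})
converge to those of the membrane, in every Lorentz frame.

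\subsection{Linear fermionic perturbations}

On this solution the part of $L$ quadratic in fermions is
$-i\av{\theta^TK\dot\theta}-i{\cal A}(\theta,\theta)$, where
$\theta\in\cW$ and ${\cal A}$ is an antisymmetric form. The condition
$k\cdot\xi=0$ contributes to ${\cal A}$ through its multiplier. By the $X^0$
equation this multiplier is proportional to $\Delta n=O(\hbar)$. After
removing a Grassmann coefficient, the linearized equation is
\begin{equation}
\av{\chi^T(K\dot\theta+\tfrac12\dot K\theta)}+{\cal A}(\chi,\theta)=0
\quad\hbox{for all }\chi\in\cW .
\label{dirac}
\end{equation}
Setting $\chi=\theta$ shows that (\ref{norm}) is conserved. By (\ref{Kpos})
it is uniformly equivalent to $|\theta_0|^2+\|\psi\|_0^2$.

Let $\theta_0+\psi$ be a smooth solution of the linearized continuum
equation in the gauge (\ref{gf}). By Section 6 there is a constant spinor
$\epsilon(\tau)=O(\hbar)$ such that
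$\theta_0+\Pi_+T(\psi)+\Pi_+K\epsilon$ lies in $\cW$. Up to
$O(\hbar^{R-m})$ this is a smooth family with symbol $\theta_0+\psi$. It
therefore satisfies (\ref{dirac}) up to $O(\hbar)\|\chi\|_0$. By the
conservation law and Duhamel's formula, {\em there is an exact solution of
(\ref{dirac}) within $C/N$ of $T(\theta_0+\psi)$ in the norm $\|\cdot\|_0$,
on all of $[0,\tau_1]$.}

\section{Discussion}

We have obtained a matrix regularization of the supermembrane in which the
$SO(9,1)$ symmetry of \cite{fo} is enlarged to $SO(10,1)$. The superalgebra
and the BRST charge exist at finite $N$, and the continuum limit holds for
solutions as well as for the action. There is no conflict with
\cite{smolin}, because the area-changing diffeomorphisms are fixed before
matrices are introduced. Nor is there a conflict with \cite{ht}, which
concerns the light-cone Hamiltonian. We do not claim that our model is
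equivalent to the light-cone model at finite $N$.

The results have definite limits. The gauge needs a timelike momentum, so it
does not cover massless configurations. The $\kappa$-gauge contains a
spectral projector and is not polynomial. We have shown that regular points
exist for large $N$, and a solution may eventually leave the regular set.
Very symmetric motions, such as the pulsating round sphere, violate
(\ref{gen}). Results (A) and (B) hold to all orders in $\theta$, but
convergence of solutions has been proved only through first order in
$\theta$. For higher genus one would have to add the constraints associated
with harmonic 1-forms.

The main open problem is quantization. The Dirac bracket contains
$\Omega^{-1}$, and one has to understand the locus where it is singular. The
massless supergravity multiplet lies outside the domain of our gauge, and
would have to be recovered at the threshold $M=0$.

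\end{document}
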